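\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{THEOREM}{Theorem}
\renewcommand{\theTHEOREM}{\roman{THEOREM}}
\newtheorem*{Corollary}{Corollary}
\newtheorem{Definition}{Definition}

\renewcommand\Im{\mathrm{Im\,}}
\renewcommand\Re{\mathrm{Re\,}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\diag}{diag}
\newcommand\wt{\widetilde}
\def\la{\lambda}
\def\eps{\varepsilon}
\def\L{{\mathcal L}}
\def\R{{\mathfrak R}}
\def\bZ{{\mathbb Z}}
\def\bC{{\mathbb C}}
\def\bH{{\mathbb H}}
\def\y{{\mathbf y}}
\def\z{{\mathbf z}}
\def\f{{\mathbf f}}
\def\bu{{\mathbf u}}

\begin{document}

{\bf UDC 517.984.52}

\begin{center}
{\Large\bf A short proof of $L_\mu\to L_\nu$ equiconvergence\\[2pt]
for the Dirac system with an $L_\varkappa$ potential}
\end{center}
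\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

Let $\L_{P,U}$ be the Dirac operator in $\bH=L_2[0,\pi]\oplus L_2[0,\pi]$ that acts by the rule
\begin{equation}\label{eq:lP}
\ell_P(\y)=B\y'+P\y,\qquad
B=\begin{pmatrix}-i&0\\0&i\end{pmatrix},\quad
P(x)=\begin{pmatrix}p_1(x)&p_2(x)\\p_3(x)&p_4(x)\end{pmatrix},
\end{equation}
with complex-valued $p_j\in L_1[0,\pi]$. Its domain consists of the absolutely continuous functions $\y$ for which
$\ell_P(\y)\in\bH$ and
$$
U(\y):=C\y(0)+D\y(\pi)=0.
$$
Here $\mathcal U=(C,\,D)$ is a $2\times4$ matrix of rank two, with columns $\bu_1,\dots,\bu_4$.

The comparison of eigenfunction expansions by contour integration of Green's functions is a classical method of
G.~Birkhoff, Ya.~D.~Tamarkin and M.~Stone; its history is told by A.~Minkin \cite{Min}. The spectral theory of
$\L_{P,U}$ with a summable potential was developed, in particular, by A.~M.~Savchuk and A.~A.~Shkalikov \cite{SavSh14}
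and by A.~M.~Savchuk and I.~V.~Sadovnichaya \cite{SavSad15}, \cite{SavSad20}. P.~Djakov and B.~Mityagin \cite{DM12}
showed that the perturbed and unperturbed expansions of a function $\f$ are uniformly equiconvergent if $P,\f\in L_2$
and one of the two has some additional logarithmic smoothness. I.~V.~Sadovnichaya obtained equiconvergence in $L_\nu$
for $P\in L_\varkappa$, $\varkappa>1$, and $\f\in L_\mu$ whenever $1/\varkappa+1/\mu-1/\nu\le1$ and
$(\varkappa,\mu,\nu)\ne(\infty,1,\infty)$. Her theorem is announced in \cite{Sad15} and proved in \cite{Sad16}. The
scheme given in \cite{Sad15} has two stages. The first is a uniform bound for the difference of the partial sums. It
uses $L_\mu\to L_\nu$ estimates of the resolvent and a separate analysis of the term linear in $P$, by means of
Hardy-type operators and interpolation. The second is convergence on a dense set, and it relies on the completeness of
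the root functions in Lebesgue spaces.

This note proves Sadovnichaya's theorem, for all admissible indices, from one pointwise bound \eqref{eq:kernel} for the
kernel of the difference of the partial sums. Once the bound is known, it remains to apply the inequalities of Hilbert
and Young, once each. Completeness, convergence theorems for the unperturbed expansion, $L_\mu\to L_\nu$ resolvent
estimates and interpolation are not needed. The argument also gives convergence in operator norm, which is more than
\cite{Sad15} asserts. Two ideas come from earlier work. Djakov and Mityagin \cite[\S3]{DM12} sum the perturbation series
by using the smallness of $\R_0P\R_0$ rather than of $P\R_0$, where $\R_0$ is the unperturbed resolvent; we do the same
in a weighted supremum norm of kernels. Kernels of Hilbert type were used for $L_p$ estimates of eigenfunction
expansions by H.~Benzinger \cite{Ben}. For Hill operators, equiconvergence in operator norms is studied in \cite{DM13}.

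Put $J_{jk}=\det(\bu_j,\bu_k)$.
\begin{Definition}
The conditions $U$ and the operator $\L_{P,U}$ are called regular if $J_{14}\ne0$ and $J_{23}\ne0$.
\end{Definition}
Regularity is assumed throughout. The roots $z_0$, $z_1$ of the polynomial $J_{14}+(J_{12}+J_{34})z-J_{23}z^2$ are then
nonzero, and we set
\begin{gather*}
\la^0_{2n+j}=2n-\frac i\pi\ln z_j,\qquad n\in\bZ,\quad j=0,1,\quad \Im\ln z_j\in(-\pi,\pi],\\
\Omega_\delta=\{\la\in\bC:\ |\la-\la_n^0|\ge\delta\ \text{ for all } n\in\bZ\}.
\end{gather*}
We fix $\delta\in(0,1]$ so small that $\Re\la_0^0$ and $\Re\la_1^0$ belong to $[-1+2\delta,1]$. Then $\Omega_\delta$
contains all the lines $\Re\la=2n+1+\delta$, $n\in\bZ$.

The symbol $|\cdot|$ stands for the Euclidean norm of a vector and the operator norm of a matrix, and $\chi$ for an
indicator function. We always write $\tau=\Im\la$. Kernels are considered for $x,t\in(0,\pi)$, and an integral operator
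is denoted by the same letter as its kernel. The boundary conditions may couple the two ends of the interval, so we
measure distance along the circle $\mathbb R/\pi\bZ$:
$$
d(x,t)=\min_{k\in\bZ}|x-t-\pi k|.
$$
We begin with the Green function of the unperturbed operator.

\begin{Proposition}\label{pr:free}
For $\la\in\Omega_\delta$ and $\f\in L_1$ the problem $B\y'-\la\y=\f$, $U(\y)=0$ has exactly one absolutely continuous
solution, $\y(x)=\int_0^\pi G_0(x,t,\la)\f(t)\,dt$. Its kernel has the form
\begin{equation}\label{eq:form}
G_0(x,t,\la)=E(x)A_\pm(\la)E(-t)\quad\text{for }\pm(x-t)>0,
\end{equation}
where $E(x)=\diag(e^{i\la x},e^{-i\la x})$, and for some $M=M(U,\delta)$
\begin{equation}\label{eq:G0}
|G_0(x,t,\la)|\le Me^{-|\tau|d(x,t)}.
\end{equation}
\end{Proposition}

\begin{proof}
Suppose first that $\tau\ge0$, and put $z=e^{i\pi\la}$,
$$
F(x)=ie^{i\la|x|}\diag(\chi_{x>0},\chi_{x<0}),\qquad Y(x)=\diag(e^{i\la x},e^{i\la(\pi-x)}).
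$$
We have $BY'=\la Y$, $BF'=\la F$ for $x\ne0$, and $F(+0)-F(-0)=B^{-1}$. Hence the general solution of $B\y'-\la\y=\f$ is
$\int_0^\pi F(x-t)\f(t)\,dt+Y(x)\mathbf c$, $\mathbf c\in\bC^2$. The matrix $U(Y)=CY(0)+DY(\pi)$ has columns
$\bu_1+z\bu_3$ and $z\bu_2+\bu_4$. It is bounded, since $|z|\le1$, and
$$
\det U(Y)=J_{14}+(J_{12}+J_{34})z-J_{23}z^2 .
$$
This function of $\la$ is $2$-periodic, vanishes only at the points $\la_n^0$, and tends to $J_{14}\ne0$ uniformly as
$\tau\to+\infty$. Therefore $U(Y)^{-1}$ is bounded on $\Omega_\delta\cap\{\tau\ge0\}$. The condition $U(\y)=0$ determines
$\mathbf c$ and gives
$$
G_0(x,t,\la)=F(x-t)-Y(x)\,U(Y)^{-1}\big[CF(-t)+DF(\pi-t)\big],
$$
which is of the form \eqref{eq:form}. Here $|F(x-t)|\le e^{-|\tau|d(x,t)}$ and $|Y(x)|\le e^{-|\tau|d(x,0)}$, while
$|F(-t)|$ and $|F(\pi-t)|$ are at most $e^{-|\tau|d(0,t)}$. The triangle inequality for $d$ yields \eqref{eq:G0}.

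For $\tau<0$ take $F(x)=-ie^{-i\la|x|}\diag(\chi_{x<0},\chi_{x>0})$ and replace $Y$ by $z^{-1}Y$. The equations, the jump
and the bounds for $F$ and $Y$ are unchanged. The columns of $U(Y)$ become $z^{-1}\bu_1+\bu_3$ and $\bu_2+z^{-1}\bu_4$,
with $|z^{-1}|\le1$, and $\det U(Y)\to-J_{23}\ne0$ as $\tau\to-\infty$. So the same argument applies.
\end{proof}

The diagonal part $P_0=\diag(p_1,p_4)$ of the potential is removed by a standard substitution (see
\cite[\S1]{SavSad15}). Let $\gamma=\frac1{2\pi}\int_0^\pi(p_1+p_4)\,dx$, and let $W(x)$ be the diagonal matrix solving
$BW'+P_0W=\gamma W$, $W(0)=I$. Substituting $W\y$ into \eqref{eq:lP} gives
\begin{equation}\label{eq:sim}
W^{-1}\L_{P,U}W=\L_{\wt P,\wt U}+\gamma I,\qquad W^{-1}\L_{P_0,U}W=\L_{0,\wt U}+\gamma I,
\end{equation}
where $\wt P=W^{-1}(P-P_0)W$ and $\wt{\mathcal U}=(C,\,DW(\pi))$. The new conditions are regular, because $\bu_3$ and
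$\bu_4$ are only multiplied by nonzero numbers. We may thus concentrate on potentials
\begin{equation}\label{eq:potential}
P(x)=\begin{pmatrix}0&p_2(x)\\p_3(x)&0\end{pmatrix}.
\end{equation}
The next proposition gives two estimates for the change in the Green function. The first will provide convergence to
zero, and the second a majorant.

\begin{Proposition}\label{pr:pert}
Let $P\in L_1$ be of the form \eqref{eq:potential}. For all $\la\in\Omega_\delta$ of sufficiently large modulus the
resolvent $(\L_{P,U}-\la I)^{-1}$ exists and is an integral operator whose kernel $G$ satisfies
\begin{align}
|G(x,t,\la)-G_0(x,t,\la)|&\le\eps(\la)\,e^{-|\tau|d(x,t)},\label{eq:small}\\
|G(x,t,\la)-G_0(x,t,\la)|&\le2M^2\int_0^\pi e^{-|\tau|(d(x,s)+d(s,t))}|P(s)|\,ds,\label{eq:major}
\end{align}
where $\eps(\la)\to0$ as $\la\to\infty$ in $\Omega_\delta$.
\end{Proposition}

\begin{proof}
For a matrix kernel $K$ put $\|K\|_\la=\sup_{x,t}e^{|\tau|d(x,t)}|K(x,t)|$, so that $\|G_0\|_\la\le M$. The operator
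$K_1PK_2$ has the kernel $\int_0^\pi K_1(x,s)P(s)K_2(s,t)\,ds$, and by the triangle inequality for $d$
\begin{equation}\label{eq:mult}
\|K_1PK_2\|_\la\le\|K_1\|_\la\,\|P\|_{L_1}\|K_2\|_\la .
\end{equation}
We claim that
\begin{equation}\label{eq:RL}
\eta(\la):=\|G_0PG_0\|_\la\to0\qquad\text{as }\la\to\infty\text{ in }\Omega_\delta .
\end{equation}
By \eqref{eq:mult}, linearity in $P$ and the density of step functions in $L_1$, it suffices to check this for
$P=\chi_{(a,b)}Q$, where $Q$ is $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ or
$\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. For these matrices $E(-s)QE(s)=e^{\mp2i\la s}Q$. The points
$x$ and $t$ cut $(a,b)$ into at most three intervals. By \eqref{eq:form}, on each of them the function
$\Phi(s)=G_0(x,s,\la)QG_0(s,t,\la)$ is a constant matrix times $e^{\mp2i\la s}$, and so has the primitive
$\mp\Phi(s)/(2i\la)$. Since $|\Phi(s)|\le M^2e^{-|\tau|d(x,t)}$, we obtain $\eta(\la)\le3M^2/|\la|$ for such $P$. This
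proves \eqref{eq:RL}.

Put $G_k=G_0(PG_0)^k$ and $\eps(\la)=2\eta(\la)(1+M\|P\|_{L_1})$. Let $|\la|$ be so large that
$\eta(\la)\|P\|_{L_1}\le1/2$ and $\eps(\la)\le M$. From $G_{k+2}=G_1PG_k$ and \eqref{eq:mult} we get
$\|G_{k+2}\|_\la\le\frac12\|G_k\|_\la$. Hence the series $G=\sum_{k\ge0}(-1)^kG_k$ converges, and
$$
\|G-G_0\|_\la\le2\big(\|G_1\|_\la+\|G_2\|_\la\big)\le\eps(\la).
$$
This is \eqref{eq:small}. Termwise multiplication of the series gives
\begin{equation}\label{eq:res}
G=G_0-G_0PG=G_0-GPG_0,
\end{equation}
and \eqref{eq:major} follows, because $\|G_0\|_\la\le M$ and $\|G\|_\la\le2M$.

It remains to identify $G$ with the resolvent. If $\f\in\bH$, then $\y=G\f$ is bounded and $\y=G_0(\f-P\y)$ by
\eqref{eq:res}. By Proposition~\ref{pr:free}, $\y$ lies in the domain of $\L_{P,U}$ and $(\L_{P,U}-\la I)\y=\f$. If
$(\L_{P,U}-\la I)\y=0$, then $G_0P\y=-\y$ by the same proposition. Applying $G=G_0-GPG_0$ to $P\y$, we find
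$GP\y=-\y+GP\y$, that is, $\y=0$.
\end{proof}

The partial sums are defined, as in \cite{Sad15}, through the usual numbering of the eigenvalues.

\begin{THEOREM}[\cite{SavSh14}, Theorems 3.1 and 4.3]\label{th:num}
The eigenvalues of $\L_{0,U}$, counted with algebraic multiplicity, are the numbers $\la_n^0$, $n\in\bZ$. If $P\in L_1$
has the form \eqref{eq:potential}, those of $\L_{P,U}$ can be numbered so that $\la_n=\la_n^0+o(1)$ as $|n|\to\infty$.
\end{THEOREM}

Let $\{\y_n\}$ be the corresponding eigenfunctions and associated functions of $\L_{P,U}$, and $\{\z_n\}$ the
biorthogonal system of root functions of the adjoint operator. A superscript $0$ refers to $\L_{0,U}$. Put
$$
S_m\f=\sum_{n=-2m}^{2m+1}\langle\f,\z_n\rangle\y_n,\qquad
S^0_m\f=\sum_{n=-2m}^{2m+1}\langle\f,\z^0_n\rangle\y^0_n .
$$
These are integral operators with continuous kernels, so they act on $L_1$. Denote by $K_m$ the kernel of $S_m-S_m^0$.

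Let $\Gamma_{m,T}$ be the positively oriented boundary of the rectangle $|\Re\la-\delta|\le2m+1$, $|\tau|\le T$, where
$T\ge m$ is an integer. For large $m$ this contour lies in $\Omega_\delta\cap\{|\la|\ge m\}$. By the choice of $\delta$
and Theorem~\ref{th:num}, it then encloses $\la_n$ and $\la_n^0$ precisely for $-2m\le n\le2m+1$. So $S_m$ and $S_m^0$
are the Riesz projections for this contour, and for almost all $(x,t)$
\begin{equation}\label{eq:contour}
K_m(x,t)=-\frac1{2\pi i}\int_{\Gamma_{m,T}}\big(G(x,t,\la)-G_0(x,t,\la)\big)\,d\la .
\end{equation}
Theorem~\ref{th:num} serves only to match the indices with the contours and is not used again. We can now state the main
result.

\begin{Theorem}\label{th:main}
Let $\L_{P,U}$ be regular, and let $P\in L_\varkappa[0,\pi]$, $\varkappa\in(1,\infty]$, be of the form
\eqref{eq:potential}. Suppose that $\mu,\nu\in[1,\infty]$,
$$
\frac1\varkappa+\frac1\mu-\frac1\nu\le1\qquad\text{and}\qquad(\varkappa,\mu,\nu)\ne(\infty,1,\infty).
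$$
Then $\|S_m-S_m^0\|_{L_\mu\to L_\nu}\to0$ as $m\to\infty$. In particular, $\|S_m\f-S_m^0\f\|_{L_\nu}\to0$ for every
$\f\in L_\mu[0,\pi]$.
\end{Theorem}

\begin{Corollary}
The conclusion holds for an arbitrary matrix $P\in L_\varkappa$ if $S_m^0$ is built from the operator $\L_{P_0,U}$ and
the eigenvalues are numbered by means of \eqref{eq:sim}.
\end{Corollary}

The corollary follows from the theorem and \eqref{eq:sim}, since $\wt P\in L_\varkappa$ and multiplication by $W^{\pm1}$
is bounded in every Lebesgue space. (In \cite{Sad15} the comparison operator is printed as $\L_{P_0,\wt U}$; the
similarity \eqref{eq:sim} leads to $\L_{P_0,U}$.)

The proof of the theorem uses two classical inequalities, which we recall with their short derivations.

\begin{THEOREM}[Hilbert's inequality; \cite{HLP}, Theorem 316]\label{th:H}
For $1<p<\infty$ the operator $(Hq)(v)=\int_0^{\pi/2}\frac{q(u)}{u+v}\,du$ is bounded in $L_p(0,\pi/2)$.
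\end{THEOREM}
Indeed, extend $q$ by zero and substitute $u=vw$. Minkowski's inequality then gives
$\|H\|\le\int_0^\infty w^{-1/p}(1+w)^{-1}dw<\infty$.

\begin{THEOREM}[Young's inequality; \cite{Sog}, \S0.3]\label{th:Y}
Let $1\le\mu\le\nu\le\infty$ and $1/r=1-1/\mu+1/\nu$. If $k\ge0$ is measurable, $\|k(x,\cdot)\|_{L_r}\le N$ for all $x$
and $\|k(\cdot,t)\|_{L_r}\le N$ for all $t$, then the integral operator $k$ has norm at most $N$ from $L_\mu$ to $L_\nu$.
\end{THEOREM}
For $\nu=\infty$ this is H\"older's inequality. For $\nu<\infty$ and $\|f\|_{L_\mu}=1$, H\"older's inequality with three
factors gives $|(kf)(x)|^\nu\le N^{\nu-r}\int k(x,t)^r|f(t)|^\mu dt$, and one integrates in $x$.

\begin{proof}[Proof of Theorem \ref{th:main}]
The interval is finite, so for $\nu<\mu$ the assertion follows from the admissible case $\nu=\mu$. Assume therefore that
$\mu\le\nu$, and define $r$ by $1/r=1-1/\mu+1/\nu$. The hypotheses mean that $1\le r\le\varkappa$ and $r<\infty$. Since
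$\varkappa>1$, we can fix $p\in(1,\infty)$ with $r\le p\le\varkappa$. Then $P\in L_p$.

For large $m$ put $\eps_m=\sup\{\eps(\la):\la\in\Omega_\delta,\ |\la|\ge m\}$. These numbers decrease to zero. Fix $m$
and let $T\to\infty$ in \eqref{eq:contour}. By \eqref{eq:small} the horizontal sides contribute at most
$(4m+2)\eps_T/\pi$, which tends to zero. Along the two vertical sides we integrate each of the estimates
\eqref{eq:small} and \eqref{eq:major}, using $\frac1\pi\int_{\mathbb R}e^{-a|\tau|}d\tau\le1/a$ for $a>0$. Thus, almost
everywhere,
\begin{equation}\label{eq:kernel}
|K_m(x,t)|\le k_m(x,t):=\min\left\{\frac{\eps_m}{d(x,t)},\ 2M^2\int_0^\pi\frac{|P(s)|\,ds}{d(x,s)+d(s,t)}\right\}.
\end{equation}
The function $k_m$ is symmetric in $x$ and $t$, and $r\le p$. By Theorem~\ref{th:Y} it is therefore enough to show that
\begin{equation}\label{eq:goal}
\sup_x\|k_m(x,\cdot)\|_{L_p}\to0 .
\end{equation}

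Extend $P$ and $k_m$ with period $\pi$, and write $s=x\pm u$, $t=x\pm v$ modulo $\pi$, with $u,v\in(0,\pi/2)$ and
independent signs. Then $d(x,s)=u$, $d(x,t)=v$, and
$$
d(x,s)+d(s,t)\ge\max\{u,v\}\ge(u+v)/2 .
$$
Hence, with $q_x(u)=|P(x+u)|+|P(x-u)|$,
$$
k_m(x,x\pm v)\le h_{m,x}(v):=\min\big\{\eps_m/v,\ 4M^2(Hq_x)(v)\big\}.
$$
Put $\varphi_m(x)=\|h_{m,x}\|_{L_p(0,\pi/2)}$ for $x\in[0,\pi]$, so that $\|k_m(x,\cdot)\|_{L_p}\le2\varphi_m(x)$. By
Theorem~\ref{th:H}, $Hq_x\in L_p$. So for each $x$ the sequence $\varphi_m(x)$ decreases to zero, by dominated
convergence. Each function $\varphi_m$ is continuous, because
$$
|\varphi_m(x)-\varphi_m(x')|\le4M^2\|H\|\,\|q_x-q_{x'}\|_{L_p}
$$
and translation is continuous in $L_p$. By Dini's theorem $\varphi_m\to0$ uniformly on $[0,\pi]$. This proves
\eqref{eq:goal} and the theorem.
\end{proof}

\end{document}
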